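# Locally finite groups with chain conditions on centralizers and the exact form of the Borovik–Khukhro conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every locally finite group with the minimal condition on centralizers embeds, modulo a nilpotent normal subgroup, in a direct product of finitely many linear groups. For groups of bounded centralizer dimension we characterize the groups that occur as the quotient $G/S$ in the Borovik–Khukhro conjecture. This identifies all the ways in which the conjecture fails and answers a question of Buturlakin, Revin and Vasil′ev. The same method settles the pseudofinite part of a question of Hempel and Karhumäki.

## 1. Introduction

An *$\mathfrak M_C$-group* is a group with no infinite chain of centralizers. The *$c$-dimension* $\operatorname{cdim}G$ is the supremum of the lengths of chains of centralizers in $G$.

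Let $G$ be locally finite. We write $F(G)$ for the Hirsch–Plotkin radical, $F_i(G)$ for its iterates, $E(G)$ for the layer, and $F^*(G)=F(G)E(G)$. Further:

* $S=S(G)$ is the preimage of $F^*(G/F(G))$;
* $R=R(G)$ is the locally soluble radical;
* $\Sigma=\Sigma(G)$ is the preimage of the socle of $G/R$.

*Rank* means Prüfer rank. We write $\Omega(n)$ for the number of prime factors of $n$ and $\Omega_{\rm odd}(n)$ for the number of odd ones, both with multiplicity. For a finite group these functions are applied to its order.

### Previous results

Bryant and Hartley [BH] proved that periodic locally soluble $\mathfrak M_C$-groups are nilpotent-by-abelian-by-finite. Thomas [Th] classified the simple locally finite $\mathfrak M_C$-groups. Kegel's Sylow theory [Ke] describes the socle modulo the locally $p$-soluble radical, for one prime $p\ge5$ at a time.

Now let $G$ be locally finite of finite $c$-dimension $k$. Khukhro [Kh] bounded the derived length of $R$ and the rank of $R/F(G)$. The Borovik–Khukhro conjecture, stated in [Kh], asserts that the number of nonabelian composition factors is $k$-bounded, and that $G/S$ has an abelian subgroup of $k$-bounded index.

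The first assertion was proved in [BV]. Buturlakin, Revin and Vasil′ev [BRV] disproved the second, using sieve theory. They proved a substitute for finite groups with $F_3(G)$ in place of $F(G)$, and asked whether $F_2(G)$ suffices.

The strongest previous structure theorems known to me are those of Buturlakin [Bu] and of Borovik and Karhumäki [BK]. Both assume finite $c$-dimension and describe $G/R$. Buturlakin also extended the $F_3$ theorem to locally finite groups.

### New results

The first theorem requires no bound on the lengths of chains, and replaces the soluble radical by a nilpotent subgroup. It applies, for example, to all locally finite subgroups of stable groups.

**Theorem A.** *Let $G$ be a locally finite $\mathfrak M_C$-group and let $N$ be its Fitting subgroup, which is nilpotent. Then $G/N$ has commuting normal subgroups $A$ and $D$ such that:*

1. *$AD$ has finite index;*
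2. *$A$ is abelian of finite rank;*
3. *$D$ is a direct product of finitely many groups $D_p$, where $D_p$ is a central product of finitely many quasisimple groups of Lie type over infinite locally finite fields of characteristic $p$.*

*Consequently $G/S$ is finite, and $G/N$ embeds in a direct product of finitely many linear groups. In particular $G/N$ has finite $c$-dimension.*

Call a finite group **$m$-admissible** if it has a normal subgroup of index at most $m$ of the form
$$A\times L_1\times\dots\times L_t,\qquad 0\le t\le m,$$
where $A$ is abelian of rank at most $m$ and each $L_i$ is of one of two types:

* **(a)** a central product of quasisimple groups of Lie type in a single characteristic $p>7$, with $\Omega(L_i)\le m$;
* **(b)** a group $\mathrm{PSL}_2(q)$ in characteristic $p>7$, with $\Omega_{\rm odd}(L_i)\le m$.

**Theorem B.** *There are functions $f$ and $g$ with the following properties.*

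1. *If $G$ is locally finite and $\operatorname{cdim}G\le k$, then $G/S(G)$ is $f(k)$-admissible.*
2. *Every $m$-admissible group is isomorphic to $G/S(G)$ for some finite group $G$ with $\operatorname{cdim}G\le g(m)$.*

Thus the factors $L_i$ are exactly the obstruction to the conjecture. We obtain a corrected form of it, and a positive answer to the $F_2$ question of [BRV].

**Corollary.** *Let $G$ be locally finite of $c$-dimension $k$.*

1. *$G/S$ has an abelian subgroup whose index is a product of a $k$-bounded number of primes.*
2. *If $J=G/F_2(G)$, then $J/E(J)$ is finite and has an abelian subgroup of $k$-bounded index.*

Following [HK], a group satisfies *$\widetilde{\mathfrak M}_C$ with constant $m$* if there are no elements $g_0,\dots,g_m$ such that
$$|C_G(g_j:j<i):C_G(g_j:j\le i)|\ge m\quad\text{for all } i\le m.$$
This is weaker than finite $c$-dimension, as infinite extraspecial groups show. Hempel and Karhumäki [HK] proved that the radical of a pseudofinite $\widetilde{\mathfrak M}_C$-group is soluble. They asked, among other things, whether the quotient by it again satisfies $\widetilde{\mathfrak M}_C$, and whether such a group can be finitely generated. Here pseudofinite groups are infinite by definition.

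**Theorem C.**

1. *If a finite group $G$ satisfies $\widetilde{\mathfrak M}_C$ with constant $m$, then $G/S$ is $m'$-admissible for an $m$-bounded $m'$, and $\operatorname{cdim}(G/R)$ is $m$-bounded.*
2. *The quotient of a pseudofinite $\widetilde{\mathfrak M}_C$-group by its soluble radical has finite $c$-dimension. No pseudofinite $\widetilde{\mathfrak M}_C$-group is finitely generated.*

The proofs use the classification of finite simple groups. We do not optimize the bounds.

## 2. Quoted results

We use coprime action freely. In particular, when a finite $\pi$-group acts on a locally finite $\pi'$-group, fixed points in invariant sections are images of fixed points.

**(F1)** [Br, Theorems A and B], [BH]. Let $G$ be a locally finite $\mathfrak M_C$-group. Its locally nilpotent subgroups are nilpotent-by-finite, so its Fitting subgroup is nilpotent and has finite index in $F(G)$. Its maximal $p$-subgroups are conjugate. Its locally soluble subgroups are soluble and nilpotent-by-abelian-by-finite.

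**(F2)** [Ke, Theorem 4.3]; see also [Bu, §1]. Let $p\ge5$. Let $G$ be locally finite, and suppose that the maximal $p$-subgroups are conjugate in every subgroup of $G$. In the quotient of $G$ by its locally $p$-soluble radical, the socle is a direct product of finitely many nonabelian simple linear groups and has trivial centralizer.

**(F3)** See [Ha], [GLS, §§2.5, 6.1] and [BK]. An infinite simple periodic linear group is of Lie type over a locally finite field. Its perfect central extensions are quotients of the simply connected group of that type. The same holds for finite simple groups of Lie type in characteristic $p>7$.

Let $Y$ be simple of Lie type over a finite or locally finite field, and let $\Delta$ be its abelian group of field automorphisms. Then $\operatorname{Out}Y$ is soluble, and $|\operatorname{Aut}Y:Y\Delta|$ is bounded in terms of the Lie rank. The group $\Delta$ normalizes a Borel subgroup $B$. For $\Delta_0\le\Delta$, the soluble group $B\Delta_0$ has a section
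$$\mathbb F\rtimes\big((\mathbb F^\times)^2\rtimes\overline{\Delta}_0\big).\tag{1}$$
Here $\mathbb F$ is a subfield of degree at most 3 of the field on which $\Delta$ acts, and $\overline\Delta_0$ is the image of $\Delta_0$ in $\operatorname{Aut}\mathbb F$. To obtain (1), use a standard subgroup $(\mathrm P)\mathrm{SL}_2(\mathbb F)$. For Suzuki groups, use the centre of the unipotent radical extended by the torus.

Every nonabelian simple periodic linear group contains a dihedral group of order $2p$ for some odd prime $p$, by the Feit–Thompson and Baer–Suzuki theorems.

**(F4)** [Kh], [Bu, Theorem 1]. Let $G$ be locally finite of $c$-dimension $k$. Then $R$ is soluble and $R/F(G)$ has $k$-bounded rank. The group $\Sigma/R$ is a direct product of a $k$-bounded number of nonabelian simple linear groups. The group $G/\Sigma$ is finite, has $k$-bounded $\Omega$, and has an abelian subgroup of $k$-bounded index.

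**(F5)** Collins [Co, Theorem A], following Weisfeiler and Larsen–Pink. There is a function $j(n)$, independent of $p$, such that every $X\le \mathrm{GL}_n(p)$ with $O_p(X)=1$ has a normal abelian subgroup $B$ with $|X:BE_p(X)|\le j(n)$. Here $E_p(X)$ is the product of the components of Lie type in characteristic $p$.

**(F6)** The $c$-dimension is monotone on subgroups, additive on direct products, and at most $n^2$ for linear groups of degree $n$. If $K\trianglelefteq G$ has finite index, then $\operatorname{cdim}G$ is bounded in terms of $\operatorname{cdim}K$ and $\Omega(G/K)$ [Bu, Proposition 1.1].

## 3. Proof of Theorem A

Throughout this section $G$ is a locally finite $\mathfrak M_C$-group. We first record the Bryant–Hartley theorem with the information on rank that we need.

**Lemma 3.1.** *Let $K\le G$ be locally soluble, with Fitting subgroup $N$. Then $K/N$ has a characteristic abelian subgroup of finite index and finite rank.*

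*Proof.* By (F1), $K/N$ has a normal abelian subgroup $A$ of finite index $n$. It suffices to show that $A$ has finite rank, since we can then take the subgroup generated by all $n$th powers in $K/N$.

Write $V=N/N'=\bigoplus_qV_q$ for the primary decomposition. Define a modified action of $A$ on $V$ by letting $a$ act on $V_q$ as its $q'$-part acts by conjugation. Suppose that a $p$-element $x$ represents an element of the kernel. Then $x$ centralizes $O_{p'}(N)$, so $N\langle x\rangle$ is locally nilpotent and subnormal. The kernel therefore lies in $F(K)/N$ and is finite.

Call a subgroup of $A$ *closed* if it is the pointwise stabilizer of a subset of $V$ for the modified action. We claim that there is no infinite chain of closed subgroups.

An infinite ascending or descending chain provides $p_i$-elements $a_i\in A$ and $q_i$-elements $v_i\in V$ such that $a_i$ moves $v_i$, while $a_i$ fixes $v_j$ either for all $i<j$ or for all $i>j$. Necessarily $p_i\ne q_i$. Pass to a subsequence on which each of $(p_i)$ and $(q_i)$ is constant or injective, and then to one on which $p_i\neq q_j$ for all $i,j$. Put $\pi=\{p_i\}$.

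Hall's theorem, applied along an ascending chain of finite soluble subgroups, gives a $\pi$-subgroup of $K$ containing representatives $x_i$ of all the $a_i$. For any index set $I$, the centralizer of $\{x_i:i\in I\}$ is the centralizer of a finite subset. By coprime action, its intersection with $O_{\pi'}(N)$ maps onto the fixed points of $\{a_i:i\in I\}$ in $V_{\pi'}$. Taking $I=\{i:i<s\}$ or $I=\{i:i>s\}$, for $s=1,2,\dots$, gives an infinite chain of centralizers in $G$. This proves the claim.

Suppose that $A$ has infinite rank. Choose a minimal closed subgroup $B$ of infinite rank, and a maximal closed subgroup $B_1<B$. Then $B/B_1$ has infinite rank, so it contains some $E\cong C_p\times C_p$. This group acts faithfully on the $p'$-part $U$ of the group of fixed points of $B_1$. The group $U$ is generated by the fixed points of the nonidentity elements of $E$. Hence some $u\in U$ has a proper nontrivial stabilizer in $E$. Its stabilizer in $B$ is closed and lies strictly between $B_1$ and $B$, a contradiction. ∎

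The next lemma passes from Kegel's theorem for single primes to the soluble radical.

**Lemma 3.2.** *Every nontrivial normal subgroup of $G/R$ contains a minimal normal subgroup of $G/R$ that is a direct product of finitely many nonabelian simple linear groups.*

*Proof.* Call a pair $M<K$ of normal subgroups of $G$ a *head* if, for some prime $p\ge5$:

* $K/M$ is a chief factor of $G$ and a finite direct product of nonabelian simple linear groups;
* $M$ is locally $p$-soluble;
* $K$ has no nontrivial locally $p$-soluble quotient.

Every proper $G$-normal subgroup $K^0$ of $K$ then lies in $M$. Otherwise $K=K^0M$, and $K/K^0$ would be locally $p$-soluble.

Every normal subgroup $K_0\not\le R$ contains a head. Indeed, by Burnside's theorem $K_0$ is not locally $p$-soluble for some $p\ge5$. Let $R_p$ be the locally $p$-soluble radical of $G$. By (F1) and (F2), the image of $K_0$ in $G/R_p$ contains a minimal normal subgroup $Y$ of the required form. Let $K$ be generated by the $p$-soluble residuals of the finite subgroups of the preimage of $Y$ in $K_0$. Then $K$ maps onto $Y$, and $K\cap R_p<K$ is a head.

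It suffices to find a head $M<K\le K_0$ with $M\le R$, for then $KR/R\cong K/M$ is as required. If there is none, we obtain an infinite sequence of heads
$$K_1>M_1\ge K_2>M_2\ge\cdots.$$
Put $Y_n=K_n/M_n$.

*Every element of $K_n\setminus M_n$ moves some simple factor of $Y_{n+1}$.* To see this, let $p$ be the prime belonging to the $n$th head. The group $Y_{n+1}$ is locally $p$-soluble, and its simple factors have soluble outer automorphism groups. If $K_n$ normalized every factor, it would induce a locally $p$-soluble group on $Y_{n+1}$, and hence would act trivially. This is impossible because $K_{n+1}\le K_n$. The kernel of the permutation action is therefore a proper $G$-normal subgroup of $K_n$, and lies in $M_n$.

Let $T$ be a maximal 2-subgroup of $G$, and let $T_0$ be a nilpotent normal subgroup of finite index in $T$. There is a finite 2-subgroup of $K_n$ whose image meets every simple factor of $Y_n$ nontrivially. By conjugacy, the image of $T\cap K_n$ has the same property.

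The subgroups $T_0(T\cap K_n)$ are constant for $n\ge n_0$, say. For these $n$,
$$T\cap K_n=(T_0\cap K_n)(T\cap K_{n+1}).$$
Thus the image of $T_0\cap K_n$ also meets every simple factor of $Y_n$ nontrivially.

Choose $w_{n_0}\in(T_0\cap K_{n_0})\setminus M_{n_0}$. Given $w_n\in(T_0\cap K_n)\setminus M_n$, choose $u\in T_0\cap K_{n+1}$ whose image is a nontrivial element of a factor moved by $w_n$. Then $w_{n+1}=[w_n,u]$ lies in $(T_0\cap K_{n+1})\setminus M_{n+1}$. This produces nontrivial commutators of every length in $T_0$, a contradiction. ∎

**Lemma 3.3.** *The group $\Sigma/R$ is a direct product of finitely many nonabelian simple linear groups, and $G/\Sigma$ is finite.*

*Proof.* By Lemma 3.2, $\Sigma/R$ is a direct product of such groups and has trivial centralizer. If there were infinitely many factors, it would contain an infinite direct product of dihedral groups of orders $2p_i$, with $p_i$ odd. The preimage would be a soluble group that is not nilpotent-by-(finite rank), contrary to Lemma 3.1.

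By (F3), $G/R$ has a subgroup $(\Sigma/R)\Psi$ of finite index, where $\Psi$ lies in the product of the groups of field automorphisms of the infinite factors. Extend the product of their Borel subgroups by $\Psi$. This group has a soluble preimage in $G$, so all its sections are nilpotent-by-abelian-by-finite.

If $\Psi$ is infinite, one of these sections is a group $\Gamma$ of the form (1), with $\mathbb F$ and $\overline\Delta_0$ infinite. Choose $\Gamma_0\trianglelefteq\Gamma$ of finite index $n$ with $\Gamma_0'$ nilpotent. Then $\Gamma_0$ contains all scalars $t^{2n}$ and some $1\ne\delta\in\overline\Delta_0$. Commutation with a nonidentity scalar shows that $\mathbb F\le\Gamma_0$, and then that $\mathbb F\le\Gamma_0'$.

By nilpotency, every scalar $[t^{2n},\delta]\in\Gamma_0'$ is trivial. But the $2n$th powers generate $\mathbb F$ as a field, since they generate every sufficiently large finite subfield. Hence $\delta=1$, a contradiction. ∎

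*Proof of Theorem A.* Let bars denote images modulo $N$. Take $A\le\overline R$ from Lemma 3.1. Let $D$ be the last term of the derived series of the preimage in $\overline G$ of the product of the infinite factors of $\Sigma/R$. It exists because $R$ is soluble. By Lemma 3.3, $AD$ has finite index.

Every finite quotient of $D$ is both soluble and perfect, hence trivial. The group $\overline R/A$ is finite, and $A$ is a union of finite characteristic subgroups. So $D$ centralizes both. Being perfect, it centralizes $\overline R$. Thus $D$ is a central product of quasisimple groups of Lie type. Let $D_p$ be the product of those in characteristic $p$.

A component $Q$ of $D_p$ contains an infinite elementary abelian $p$-subgroup. Applying Lemma 3.1 to its preimage in $G$, we find a nontrivial $p$-element of $Q$ acting trivially on the $p'$-part of $N/N'$. This element is not central in $Q$, so all of $Q$ acts trivially there.

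It follows that the abelian normal subgroup $D_p\cap\prod_{q\ne p}D_q$ centralizes $N/N'$. Its preimage in $G$ is nilpotent by P. Hall's criterion, and hence equals $N$. So the product of the $D_p$ is direct. This proves assertions 1–3. The image of $AD$ in $G/F(G)$ lies in $F^*(G/F(G))$, so $G/S$ is finite.

It remains to prove the embedding. If $D=1$, then $AD$ embeds in a complex torus. Otherwise $AD$ embeds in the product, over $p$, of the groups $AD/\prod_{q\ne p}D_q$. Each of these has the form $B_p\times(B_{p'}D_p)$, where $B=B_p\times B_{p'}$ is central of finite rank.

The group $B_p$ embeds in a complex torus, and $B_{p'}$ embeds in a torus $\mathbf T$ over $\overline{\mathbb F}_p$. By (F3), $B_{p'}D_p$ embeds in a quotient of $\mathbf T\times\mathbf G$ by a finite central subgroup, where $\mathbf G$ is semisimple and simply connected. It is therefore linear. Inducing these representations from $AD$ to $G/N$ completes the proof. ∎

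## 4. A bound for abelian groups of automorphisms

For a positive integer $k$, consider the following condition on a locally finite group $G$.

**(P1)** For every cyclic $T\le G$, every chain of centralizers in $G$ of subgroups of $T$ has length at most $k$.

We shall only need this for chains $C_G(T_0)>C_G(T_1)>\cdots$ with $T_0<T_1<\cdots\le T$, and we understand (P1) in this sense.

**Lemma 4.1.** *Let $G$ be a finite group satisfying (P1), and let $Q$ be a normal $\ell$-subgroup. There are characteristic subgroups $Z\le D$ of $Q$, with $Z$ and $D/Z$ elementary abelian, such that:*

1. *every nontrivial $\ell'$-automorphism of $Q$ is nontrivial on $D$;*
2. *for each $\ell$-element $t\in G$, the element $t^{\ell^{3k}}$ centralizes $Z$ and $D/Z$.*

*Proof.* Let $C$ be a Thompson critical subgroup of $Q$ [Go, Theorem 5.3.11]. It is characteristic, $C/Z(C)$ is elementary abelian, and nontrivial $\ell'$-automorphisms of $Q$ are nontrivial on $C$.

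Let $D$ consist of the elements of $C$ of order dividing $\ell$, or dividing 4 if $\ell=2$. Let $Z$ consist of the elements of $Z(C)$ of order dividing $\ell$. Since $C'\le Z$, these are subgroups of the required form. Assertion 1 follows from [Hu, IV.5.12].

If $u\ne1$ is an $\ell$-automorphism of a finite $\mathbb F_\ell$-space $W$, then $C_W(u)<C_W(u^\ell)$, because $u^\ell-1=(u-1)^\ell$. By (P1), $s=t^{\ell^k}$ therefore centralizes $Z$.

Put $s_i=s^{\ell^i}$. If $s_i$ is nontrivial on $D/Z$, choose $x\in D$ such that $xZ$ is fixed by $s_{i+1}$ but not by $s_i$. Then $x^{s_{i+1}}=xz$ with $z\in Z$, so $x^{s_{i+2}}=xz^\ell=x$. Hence $C_D(s_i)<C_D(s_{i+2})$. By (P1), $s_{2k}$ is trivial on $D/Z$. ∎

The following proposition is the source of the arithmetic restrictions in Theorem B.

**Proposition 4.2.** *Let $G$ be a locally finite group satisfying (P1). Put $H=G/F(G)$, and suppose that $O_p(H)$ has rank at most $k$. If $T\le H$ is a finite abelian $p'$-subgroup acting faithfully on $O_p(H)$, then*
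$$\Omega(T)\le k^3(k+4).$$

*Proof.* **Reduction to a cyclic group.** Choose a finite $T$-invariant subgroup $P\le O_p(H)$ on which $T$ is faithful. Then $T$ is faithful on $P/\Phi(P)$, which has dimension at most $k$. So $T$ has rank at most $k$, and has a cyclic subgroup $T_1$ with $\Omega(T)\le k\Omega(T_1)$.

Each Sylow subgroup of $T_1$ is faithful on one of the at most $k$ irreducible $T_1$-summands of $P/\Phi(P)$. Hence some subgroup $T_2$ with $\Omega(T_1)\le k\Omega(T_2)$ acts faithfully, and thus fixed-point-freely, on one summand.

Replace $T$ by $T_2$. Now $T$ is cyclic and faithful on a $T$-composition factor $W$ of $P$. In particular $|T|<p^k$. We must show that $\Omega(T)\le k(k+4)$.

**Choice of a module.** Put $F=F(G)$. The centralizer of $O_{p'}(F)$ in the preimage of $O_p(H)$ is normal and locally nilpotent, so it lies in $F$. We can therefore choose a finite subgroup $G_1\le G$ with image $PT$ such that, with $N_1=G_1\cap F$, every nontrivial element of $P$ has a $p$-element preimage in $G_1$ acting nontrivially on $O_{p'}(N_1)$.

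For each $\ell\ne p$, take $Z_\ell\le D_\ell\le O_\ell(N_1)$ from Lemma 4.1, and a $G_1$-chief series of $D_\ell$ through $Z_\ell$. The nilpotent normal subgroup $N_1$ centralizes the factors, so they are irreducible $PT$-modules. The group $P$ is faithful on the direct sum of all these factors.

By the Jordan–Hölder theorem, there is a factor $V$, of characteristic $\ell$ say, such that $W$ is a $T$-composition factor of $P/C_P(V)$. Thus, for $1\ne t\in T$, the normal subgroup $[P,t]$ of $PT$ acts nontrivially on $V$. Consequently
$$C_V([P,t])=0\qquad(1\ne t\in T).\tag{2}$$
In particular $T$ is faithful on $V$. By Lemma 4.1, the $\ell$-part of $|T|$ divides $\ell^{3k}$.

Let the $\ell'$-part of $|T|$ have $n$ prime factors. Let $T_0\le T$ have order equal to the product of the $\lfloor n/k\rfloor$ smallest of them. Then $|T_0|^k\le|T|<p^k$, so $|T_0|<p$.

**A character estimate.** The Brauer character of $V$ restricts to an ordinary character $\chi$ of the $\ell'$-group $PT_0$. We claim that
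$$|\chi(t)|\le\chi(1)/p\qquad(1\ne t\in T_0).\tag{3}$$

Let $\psi$ be an irreducible constituent of $\chi$ on $P\langle t\rangle$. If $\psi_P$ is reducible, then $\psi$ is induced from a proper normal subgroup containing $P$, and $\psi(t)=0$.

If $\psi_P$ is irreducible, Glauberman's theorem [Is, Theorem 13.6] gives $|\psi(t)|=\beta(1)$ for an irreducible character $\beta$ of $C_P(t)$. So $|\psi(t)|$ and $\psi(1)$ are powers of $p$. They are unequal, since by (2) the element $t$ does not act as a scalar. This proves (3).

Every linear character of $T_0$ now occurs in $\chi_{T_0}$, because its multiplicity is at least
$$\frac{\chi(1)}{|T_0|}\left(1-\frac{|T_0|-1}{p}\right)>0.$$
Hence distinct subgroups of $T_0$ have distinct fixed spaces on $V$.

Lift $T_0$ to a cyclic $\ell'$-subgroup of $G_1$. By coprime action, a maximal subgroup chain of $T_0$ gives a strict chain of centralizers in $D_\ell$. By (P1), $\lfloor n/k\rfloor\le k$. Therefore $\Omega(T)\le k(k+1)+3k$. ∎

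## 5. Proof of Theorem B(1)

Consider two further conditions on a locally finite group $G$.

**(P2)** $R$ is soluble and $R/F(G)$ has rank at most $k$.

**(P3)** $\Sigma/R$ is a direct product of at most $k$ nonabelian simple linear groups. The group $G/\Sigma$ is finite, satisfies $\Omega(G/\Sigma)\le k$, and has a normal abelian subgroup of index at most $k$.

By (F4) and Theorem A, Theorem B(1) follows from the next proposition.

**Proposition 5.1.** *If $G$ satisfies (P1)–(P3) and $G/S$ is finite, then $G/S$ is $m$-admissible for a $k$-bounded $m$.*

*Proof.* Here "bounded" means $k$-bounded. Put $H=G/F(G)$ and $X=G/S=H/F^*(H)$. Bars denote images in $H$.

**Step 1: an embedding of $X$.** The group $P=O_p(H)$ is a soluble $p$-group of finite rank, hence a Chernikov group. Let $P^0$ be its divisible part. Let $U_p$ be the direct sum of the $H$-composition factors of $\{x\in P^0:x^p=1\}$ and of the Frattini quotient of $P/P^0$.

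Then $U_p$ is a completely reducible $\mathbb F_pH$-module of dimension at most $2k$. By coprime action, its kernel induces a $p$-group of automorphisms on $P$. Put $C=\bigcap_pC_H(U_p)$. We claim that
$$C\cap\overline R=F(H),\qquad C\cap\overline\Sigma=F^*(H).\tag{4}$$
In both cases the right side is contained in the left.

Let $K\le C\cap\overline R$ be finite. Then $K/C_K(F(H))$ is nilpotent. Since $\overline R$ is soluble, $C_K(F(H))\le Z(F(H))$. The group $K$ acts as a $p$-group on the $p$-part of this subgroup, for every $p$. So $K$ is nilpotent, which proves the first equality.

It follows that $(C\cap\overline\Sigma)/F(H)$ is a direct product of nonabelian simple groups. The last term of the derived series of $C\cap\overline\Sigma$ has no nontrivial $p$-quotient for any $p$. It therefore centralizes $F(H)$, and is a product of components of $H$. This proves the second equality.

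Let $X_p$ be the image of $H$ in $\mathrm{GL}(U_p)$. By (4),
$$X\hookrightarrow G/\Sigma\times\prod_pX_p,\qquad O_p(X_p)=1.\tag{5}$$

**Step 2: a subgroup of bounded index.** By (P2), (P3) and the two-generation of finite simple groups, $X$ has at most $4k$ generators. So the intersection of all its normal subgroups of index at most a given bounded number has bounded index.

Using (F5), we obtain $X_0\trianglelefteq X$ of bounded index with these properties:

* its image in $G/\Sigma$ is abelian;
* its image in $X_p$ is trivial for $p\le7$;
* for $p>7$, its image in $X_p$ lies in $B_pE_p(X_p)$, where $B_p$ is abelian and normal.

The group $B_p$ commutes with $E_p(X_p)$. The image of $X_0$ modulo $Z(B_pE_p(X_p))$ is normal in a direct product of nonabelian simple groups, so it is a product of some of them. By (5), $X_0$ is, modulo a central subgroup, a subdirect product of nonabelian simple groups. Such a product is itself a direct product of simple groups. Hence
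$$X_0=Z(X_0)L,$$
where $L=X_0'$ is a central product of quasisimple groups.

The group $L$ has trivial image in $G/\Sigma$, so it has at most $k$ components. Each component acts nontrivially on some $U_p$, and is then of Lie type in characteristic $p>7$. This determines $p$ uniquely. Let $L_p$ be the product of the components of characteristic $p$. It acts trivially on $U_\ell$ for $\ell\ne p$, and hence faithfully on $U_p$. Thus $L$ is the direct product of the $L_p$.

**Step 3: lifting the components.** The group $F^*(H)/F(H)$ maps isomorphically onto a product of some factors of $\Sigma/R$. Taking the preimage of the product of the other factors gives
$$\overline\Sigma/F(H)=\big(F^*(H)/F(H)\big)\times\Sigma_1,\tag{6}$$
with $\Sigma_1\trianglelefteq H/F(H)$. We may therefore identify $L$ with a normal subgroup of $H/F(H)$ contained in $\Sigma_1$.

Fix a component $Q$ of $L_p$. Let $K$ be the last term of the derived series of its preimage in $H$. As in Step 1, $K$ centralizes $O_\ell(H)$ for every $\ell\ne p$. So $K/(K\cap O_p(H))$ is a perfect central extension of $Q$. It is a quotient of the universal cover $\widehat Q=\mathbf G^\sigma$, where $\mathbf G$ is simple and simply connected, and $\sigma$ is the Frobenius map of an $\mathbb F_q$-structure.

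Suppose that an abelian $p'$-subgroup of $\widehat Q$ maps injectively to $Q$. By the Schur–Zassenhaus theorem, its image in $K/(K\cap O_p(H))$ lifts isomorphically to $K$. The lift is faithful on $U_p$, and hence on $O_p(H)$. Proposition 4.2 gives:

$(*)$ *An abelian $p'$-subgroup of $\widehat Q$ that maps injectively to $Q$ has bounded $\Omega$.*

**Step 4: the orders of the components.** Since $Q\le\mathrm{GL}_{2k}(p)$, the $p$-part of $|Q|$ is at most $p^{4k^2}$. Hence the rank of $\mathbf G$ and $\log_pq$ are bounded. The centre $Z$ of $\widehat Q$ has bounded order, and every prime divisor of $|Z|$ divides $q^2-1$.

Write
$$|\widehat Q|=q^a\prod_d\phi_d(q)^{a_d},$$
where the $\phi_d$ are cyclotomic polynomials. The numbers $a$, $d$ and $a_d$ occurring here are bounded. For each $d$ there is an abelian subgroup of order $\phi_d(q)^{a_d}$, coming from a Sylow $d$-torus [MT, Theorem 25.11].

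By $(*)$, the part of $\phi_d(q)$ coprime to $|Z|$ has bounded $\Omega$. For $d\ge3$, a prime dividing $q^2-1$ divides $\phi_d(q)$ at most once. Therefore $\Omega(\phi_d(q))$ is bounded for every $d\ge3$ that occurs.

It remains to consider $q\pm1$. The highest root $\alpha$ gives a subgroup $M\cong\mathrm{SL}_2(q)$ of $\widehat Q$, containing cyclic subgroups of orders $q-1$ and $q+1$. If $M$ maps injectively to $Q$, then $(*)$ bounds $\Omega(q^2-1)$, and hence $\Omega(Q)$.

Otherwise the involution $\alpha^\vee(-1)$ is central in $\mathbf G$. This forces $\mathbf G$ to have rank one, since in higher rank some root $\beta$ satisfies $\langle\beta,\alpha^\vee\rangle=1$. Thus $Q=\mathrm{PSL}_2(q)$. The odd parts of the two cyclic subgroups still map injectively, so $\Omega_{\rm odd}(Q)$ is bounded.

Simple components split off as direct factors. So $L$ is a direct product of at most $k$ groups of types (a) and (b), with a bounded parameter.

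**Step 5: splitting off the abelian factor.** There are boundedly many pairs of primes $(p,s)$ with $s$ dividing $|Z(L_p)|$. For such a pair, $s$ divides the order of the centre of a component. By Step 4, $s$ is bounded and divides $q^2-1$, where $q$ is a power of $p$ with $\Omega(q^2-1)$ bounded.

The $s$-parts satisfy $(q^{2j}-1)_s=(q^2-1)_s\,j_s$. Hence the $s$-part of $|\mathrm{GL}_{2k}(p)|$ is bounded.

Let $A$ consist of the elements of $Z(X_0)$ whose $s$-part acts trivially on $U_p$ for all these pairs. It is normal in $X$ and has bounded index in $Z(X_0)$. An element of prime order $s$ in $Z(L)$ has a nontrivial coordinate in some $Z(L_p)$, and so acts nontrivially on $U_p$. Hence $A\cap L=1$.

Thus $A\times L$ is normal of bounded index in $X$. Finally, $A$ has bounded rank because it embeds in the boundedly generated abelian group $X_0/L$. ∎

*Proof of the Corollary.* For assertion 1, take in each factor $\mathrm{PSL}_2(q)$ of type (b) a cyclic subgroup of order $(q\pm1)/2$, with the sign chosen so that $4\mid q\pm1$. Its index is twice an odd number. The product of these subgroups with $A$ is as required.

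For assertion 2, note that $J=H/F(H)$. By (6), $E(J)$ contains $(F^*(H)/F(H))\times L$. So $J/E(J)$ is a quotient of $X/L$. ∎

## 6. Proof of Theorem B(2)

A *frame* for a finite group $Y$ is a finite group $\Gamma$ with normal subgroups $V\le W$ such that:

* $V$ and $W/V$ are abelian, and $\Gamma/W\cong Y$;
* $V$ is the intersection of the centralizers of the $\Gamma$-chief factors below $V$;
* $W$ is the intersection of the centralizers of the $\Gamma$-chief factors between $V$ and $W$.

The generalized Fitting subgroup centralizes all abelian chief factors. Hence $F(\Gamma)=V$ and $S(\Gamma)=W$. A direct product of frames is a frame for the direct product.

Our basic frames have the form $\Gamma=V\rtimes H$ and $W=VM$. Here $V$ is a faithful $H$-module in coprime characteristic, and $M\trianglelefteq H$ is abelian and equals the intersection of the centralizers of the $H$-chief factors in $M$.

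**Lemma 6.1.** *Let $V$ be a finite $H$-module in coprime characteristic. If chains of pointwise stabilizers in $H$ of subsets of $V$ have length at most $h$, then $\operatorname{cdim}(V\rtimes H)\le\operatorname{cdim}H+2h$.*

*Proof.* Let $K\le VH$ have image $K_1$ in $H$. By the Schur–Zassenhaus theorem, $K$ is $V$-conjugate to $(K\cap V)K_1$. So its centralizer meets $V$ in $C_V(K_1)$, and has image $C_H(K_1)\cap C_H(K\cap V)$. Along a chain of subgroups $K$, the three groups $C_V(K_1)$, $C_H(K_1)$ and $C_H(K\cap V)$ change at most $h$, $\operatorname{cdim}H$ and $h$ times respectively. ∎

We now construct frames of $m$-bounded $c$-dimension.

**Cyclic groups $C_n$.** Choose a prime $u\equiv1\pmod n$. Let $H=C_u\rtimes\langle y\rangle$, where $y$ has order $n^2$ and induces an automorphism of order $n$. Put $M=C_u\times\langle y^n\rangle$.

The group $M$ is cyclic and contains all elements of prime order of $H$. Choose a prime $\ell\equiv1\pmod{|H|}$, and induce a faithful linear $\mathbb F_\ell$-character of $M$ to obtain $V$. Then $H$ acts fixed-point-freely, so $h=1$. Noncentral elements of $H$ have abelian centralizers, so $\operatorname{cdim}H\le2$. We allow $n=1$.

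**Groups $L$ of type (a).** The number of components, their Lie ranks and their field degrees are $m$-bounded. So $L$ embeds in the group of $\mathbb F_{p^e}$-points of a split semisimple group, with both $e$ and the rank $m$-bounded. It therefore has a faithful $\mathbb F_p$-module of $m$-bounded dimension.

The sum $U$ of the composition factors of this module is still faithful, since $O_p(L)=1$. Put $H=U\rtimes L$ and $M=U$, and take any faithful coprime module $V$. Both $h$ and $\operatorname{cdim}H$ are at most $\Omega(H)$, which is $m$-bounded.

**Groups $\mathrm{PSL}_2(q)$ of type (b).** Let $H=U\rtimes\mathrm{SL}_2(q)$, where $U=\mathbb F_q^3$ is the adjoint module. This group has a unique involution $z$. Put $M=U\times\langle z\rangle$. Let $V$ be induced from the nontrivial character of $\langle z\rangle$, in coprime characteristic.

Since $z$ acts as $-1$, stabilizers of nonzero vectors have odd order. Thus $h\le\Omega_{\rm odd}(H)+1\le4m+1$. Also $H\le\mathrm{GL}_6(q)$, so $\operatorname{cdim}H\le36$.

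**The general case.** Let $X$ be $m$-admissible, with normal subgroup $Y=A\times L_1\times\dots\times L_t$. Put $T=X/Y$.

Take the direct product of the above frames for the $L_i$ and for the at most $m$ cyclic factors of $A$. Include one more frame $C_\ell\rtimes C_u$ for the trivial group, with $u$ and $\ell$ dividing neither $|X|$ nor the orders of the other factors. We obtain a frame $(\Gamma,V,W)$ for $Y$ of $m$-bounded $c$-dimension.

The Kaloujnine–Krasner embedding $X\le Y\wr T$ has the property that $X\cap Y^T$ projects onto every coordinate. Let $G$ be the preimage of $X$ in $\Gamma\wr T$. By (F6), its $c$-dimension is $m$-bounded. We claim that $(G,V^T,W^T)$ is a frame for $X$.

The normal subgroup $G_0=G\cap\Gamma^T$ projects onto every coordinate. Suppose that $g$ centralizes all $G$-chief factors in $V^T$. The normal Sylow subgroup $C_\ell^T$ is a completely reducible $G$-module, so $g$ centralizes it. This forces $g\in G_0$. Now $g$ centralizes all $G_0$-chief factors in $V^T$, so each coordinate of $g$ lies in $V$.

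The same argument applies to $W^T/V^T$, using $C_u^T$. This proves the claim, and gives $G/S(G)\cong X$. ∎

**Remark.** If $L_i$ has characteristic $p$, then $(p^2-1)/2$ divides $|L_i|$, and $|L_i|$ is bounded in terms of $p$ and $m$. Theorem B therefore shows that the failure of the Borovik–Khukhro conjecture is *equivalent* to the existence of an infinite set of primes on which $\Omega_{\rm odd}(p^2-1)$ is bounded. This explains why the counterexamples in [BRV] needed a theorem on almost-primes.

## 7. Proof of Theorem C

Let $G$ be a finite group satisfying $\widetilde{\mathfrak M}_C$ with constant $m$. The condition passes to subgroups. We verify (P1)–(P3) for an $m$-bounded $k$. In this section "bounded" means $m$-bounded.

**(P1).** Let $T_0<\dots<T_n$ be subgroups of a cyclic group with distinct centralizers. Generators of $T_m,T_{2m},\dots$ give successive centralizer indices at least $2^m$. Hence $n<m(m+1)$.

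**(P2).** We adapt the rank argument of [Kh]. Every section of $G$ can be written as $K/N$ with $N\le\Phi(K)$, by taking a minimal supplement.

Suppose that $K/N=V\rtimes E$, where $E\cong C_q^n$ is faithful on an abelian $q'$-group $V$ of squarefree exponent. Choose irreducible summands $V_1,\dots,V_n$ whose kernels are independent hyperplanes of $E$. Choose a basis $b_1,\dots,b_n$ of $E$ such that $b_i$ acts nontrivially on $V_j$ exactly when $i=j$.

If $n\ge m(m+1)$, multiply the $b_i$ in disjoint blocks of size $m$ to obtain $e_0,\dots,e_m$. Each of these reduces the common fixed subgroup of its predecessors in $V$ by index at least $2^m$.

Since $N\le\Phi(K)$, the group $K$ has a normal $q$-complement. Lift the $e_i$ into one Sylow $q$-subgroup of $K$. By coprime action, the corresponding centralizer indices in $G$ are at least $2^m$, a contradiction. Thus $n<m(m+1)$.

The rank of a finite $q$-group is bounded in terms of the ranks of its elementary abelian subgroups. So every $q$-group induced by a subgroup of $G$ on an abelian $q'$-section of squarefree exponent has bounded rank.

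Now let $K\le G$ be soluble, and put $H=K/F(K)$. The group $O_q(H)$ is faithful on the Frattini quotient of $O_{q'}(F(K))$. Hence it has rank at most some bounded $r$.

Let $Q$ be a Sylow $q$-subgroup of $H$. By the argument for the first equality in (4), $Q/O_q(H)$ embeds in the product of a $q$-subgroup of $\mathrm{GL}_r(q)$ and the group induced on the Frattini quotient of $O_{q'}(F(H))$. Both have bounded rank. So all Sylow subgroups of $H$ have bounded rank, and by Kovács' theorem [Ko] so does $H$. This proves (P2) for $G$ and all its subgroups.

**(P3).** A soluble section $\Gamma$ of $G$ is a Frattini quotient of a soluble subgroup $K$, and $\Gamma/F(\Gamma)\cong K/F(K)$. Thus $\Gamma/F(\Gamma)$ has bounded rank.

In particular, $G$ involves only direct products of boundedly many dihedral groups of orders $2p_i$, with $p_i$ odd. This bounds the number of simple factors of $\Sigma/R$. It also bounds their alternating degrees and Lie ranks, since a simple group of large degree or rank involves a large direct power of $\operatorname{Sym}_3$.

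By (F3), $G/\Sigma$ has an abelian subgroup of bounded index that embeds in a product of boundedly many groups $\Delta_0$ of field automorphisms. For each of them, $G$ has a section $\Gamma$ of the form (1). It remains to bound $\Omega(\overline\Delta_0)$.

Write $|\mathbb F|=u^e$ with $u$ prime. We may assume $e>6$. Let $p$ be a Zsigmondy prime divisor of $u^e-1$. Then $e\mid p-1$, and $\overline\Delta_0$ acts faithfully on the subgroup of order $p$ in $(\mathbb F^\times)^2$. Moreover $F(\Gamma)=\mathbb F$. Apply Proposition 4.2 to a soluble subgroup $K$ with $K/F(K)\cong\Gamma/F(\Gamma)$. It bounds $\Omega(\overline\Delta_0)$, and (P3) follows.

Proposition 5.1 now shows that $G/S$ is admissible with a bounded parameter. The group $\Sigma/R$ is a product of boundedly many linear groups of bounded degree, and $\Omega(G/\Sigma)$ is bounded. So (F6) bounds $\operatorname{cdim}(G/R)$. This proves assertion 1.

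For assertion 2, let $G$ be a $\widetilde{\mathfrak M}_C$-group elementarily equivalent to an ultraproduct of finite groups $G_i$. The condition with a fixed constant is first-order, so almost all $G_i$ satisfy it with one constant.

By [HK, Theorem 3.3 and §2.3], the radical $R(G)$ is soluble, and is defined by Wilson's formula, which defines the radical in every finite group. Hence $G/R(G)$ is elementarily equivalent to the ultraproduct of the groups $G_i/R(G_i)$. Having $c$-dimension at most a given number is first-order. So assertion 1 shows that $G/R(G)$ has finite $c$-dimension, and in particular satisfies $\widetilde{\mathfrak M}_C$.

Finally, [HK, Theorem 3.7] states that a pseudofinite $\widetilde{\mathfrak M}_C$-group whose quotient by the radical satisfies $\widetilde{\mathfrak M}_C$ is not finitely generated. ∎
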